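\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\B}{\mathcal B}
\newcommand{\Fin}{\mathcal F}
\newcommand{\Perm}{\mathcal P}
\newcommand{\kk}{\mathfrak{KK}}
\newcommand{\EK}{\mathbf K}
\newcommand{\op}{\mathrm{op}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\KK}{KK}
\DeclareMathOperator{\Hom}{Hom}
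\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}

\title[Equivariant $\K$-theory for finite group actions]{Equivariant $\K$-theory for finite group actions on Kirchberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Gabe and Szab\'o, outer actions of a finite group $G$ on Kirchberg algebras are classified by $\KK^G$-theory. In the equivariant bootstrap class, K\"ohler, Meyer and Nadareishvili have reduced $\KK^G$-equivalence to $\K$-theory when $G$ is cyclic of squarefree order, and when the order of $G$ is inverted.

We give a $\K$-theoretic classification for all finite cyclic groups and, more generally, for all finite groups whose Sylow subgroups are cyclic or dihedral. The invariant consists of the $\K$-groups of the twisted crossed products by subgroups and one class in an $\Ext^2$-group. Every isomorphism of invariants lifts, and we determine the range. The main step shows that if the $\K_1$-groups vanish, then the $\K_0$-groups form a module of projective dimension at most one.
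\end{abstract}

\maketitle

\section{Introduction}

After E.~Kirchberg and N.~C.~Phillips had classified the Kirchberg algebras in the bootstrap class by $\K$-theory, it became a natural problem to do the same for finite group actions on these algebras. M.~Izumi solved it in~\cite{Izu} for actions with the Rokhlin property. For arbitrary outer actions of a finite group $G$, the analytic half of the problem was settled by J.~Gabe and G.~Szab\'o, who showed in~\cite{GS} that $\KK^G$-equivalences lift to cocycle conjugacies. The other half is to recognize $\KK^G$-equivalence from $\K$-theory. Here one works in the equivariant bootstrap class $\B^G$, which consists of the actions that are $\KK^G$-equivalent to actions on type~I $C^*$-algebras.

This has been achieved for few groups. M.~K\"ohler proved a universal coefficient theorem (UCT) for groups of prime order in~\cite{Koh}, by adding the $\K$-theory of a mapping cone to $\K_*(A)$ and $\K_*(A\rtimes G)$, and R.~Meyer applied it to Kirchberg algebras in~\cite{Mey}. R.~Meyer and G.~Nadareishvili obtained a UCT for every finite group after inverting its order~\cite{MNa24}, and recently an integral one for cyclic groups of squarefree order~\cite{MNa26}. For general $G$ there is the spectral sequence of I.~Dell'Ambrogio~\cite{Del}; see also the work of U.~Bunke and B.~D\"unzinger~\cite{BD}. There are also abstract results of Brown--Adams type, which use all compact objects as coefficients, cf.~\cite{DSS}. To our knowledge, no complete invariant built on finitely many $\K$-groups was known for $\Z/4$, for $\Z/2\times\Z/2$ or for $S_3$.

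We treat all finite groups whose Sylow subgroups are cyclic or dihedral, where $\Z/2\times\Z/2$ counts as dihedral. Among these are all cyclic groups, all dihedral groups, all groups of squarefree order, and
\[ A_4,\quad S_4,\quad A_5,\quad S_5,\quad \mathrm{PSL}_2(\mathbb F_q)\ \text{ for $q$ prime}. \]
The groups $\K_i((F\otimes A)\rtimes G)$, for $F$ a finite-dimensional $G$-algebra, form a module $\EK_i(A)$ over a ring $\Lambda$ of finite rank. Only finitely many $F$ are needed. If the Sylow subgroups are cyclic, this module is just the family $\K_i(A\rtimes H)$, $H\leq G$, with restriction, induction, conjugation and multiplication by representations. Every action has a natural class $\delta_A\in\Ext^2_\Lambda(\EK_0(A),\EK_1(A))$, and our invariant is
\[ \EK'(A)=(\EK_0(A),\EK_1(A),\delta_A). \]

\begin{theorem}\label{thm1}
Let $G$ be a finite group whose Sylow subgroups are cyclic or dihedral. Let $A$ and $B$ be Kirchberg algebras with outer $G$-actions that belong to $\B^G$, and let $\phi\colon\EK'(A)\to\EK'(B)$ be an isomorphism.
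\begin{itemize}
\item[(1)] For stable $A$ and $B$, some cocycle conjugacy induces $\phi$.
\item[(2)] For unital $A$ and $B$ with $\phi([1_A])=[1_B]$ in $\K_0^G(B)$, some equivariant $*$-isomorphism induces $\phi$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm2}
Let $G$ be as in Theorem~\ref{thm1}, let $M_0$ and $M_1$ be countable right $\Lambda$-modules, and let $\delta\in\Ext^2_\Lambda(M_0,M_1)$. Then $(M_0,M_1,\delta)$ is the invariant of an outer action in $\B^G$ on a stable Kirchberg algebra if and only if the map
\[ \Tor^\Lambda_{i+2}(M_0,S)\to\Tor^\Lambda_i(M_1,S) \]
induced by $\delta$ is bijective for all simple left $\Lambda$-modules $S$ and all $i\geq2$.
\end{theorem}

Theorem~\ref{thm1} remains true for an arbitrary finite group, provided that the primes whose Sylow subgroups are neither cyclic nor dihedral act invertibly on $\EK_*(A)$. Without this proviso we leave the remaining groups open.

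The method comes from the work of S.~Arklint, G.~Restorff and E.~Ruiz on filtrated $\K$-theory. In~\cite[3.4, 3.5]{ARR} they place one mapping cone in two exact triangles. When real rank zero makes suitable boundary maps vanish, one $\K$-group of the cone becomes a kernel, and the other a cokernel, of maps in the unrefined invariant. We apply this idea to the algebra of functions on an invariant graph in the $2$-sphere, with the condition $\EK_1(A)=0$ in place of real rank zero. The kernel and cokernel descriptions then fit together to a periodic resolution, from which we deduce that $\EK_0(A)$ has projective dimension at most one. The sphere explains our hypothesis, as the $p$-groups of rotations are exactly the cyclic and the dihedral ones. A general action is one exact triangle away from an action with $\EK_1=0$, and $\delta_A$ records this triangle.

Classes in $\Ext^2$ were used for classification by A.~K.~Bousfield~\cite{Bou}, J.~Wolbert~\cite{Wol}, and R.~Bentmann and R.~Meyer~\cite{BM}, in situations of homological dimension two. Their results do not apply here, since $\EK_*(A)$ has infinite projective dimension whenever $\delta_A\neq0$. We also rely on a theorem about permutation modules due to J.~E.~Arnold and to S.~Bouc, R.~Stancu and P.~Webb, stated as Theorem~\ref{hecke}.

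Section~\ref{secprelim} fixes notation and gives a criterion for projective dimension at most one. Section~\ref{secp} deals with $p$-groups. Theorem~\ref{thm1} is proved in Section~\ref{secgeneral} (cf.\ Corollary~\ref{classi}). Section~\ref{secrange} contains the proof of Theorem~\ref{thm2} and an example showing that $\delta_A$ is needed.

\section{Preliminaries and notation}\label{secprelim}

Throughout, $G$ is a finite group, and a $G$-algebra is a separable $C^*$-algebra with an action of $G$. For an abelian group $M$ we write $M/p$ for $M/pM$. The coinvariants of an $H$-module $E$ are denoted by $E_H$.

\subsection{$G$-algebras and the bootstrap class}

The Kasparov category $\kk^G$ of $G$-algebras is triangulated and has countable direct sums, cf.~\cite{MN06}. We write $\K_*^G(D)=\KK_*^G(\C,D)\cong\K_*(D\rtimes G)$. For $H\leq G$, the functors $\Ind_H^G$ and $\Res_H^G$ are adjoint on both sides.

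A finite-dimensional $G$-algebra is a direct sum of $G$-simple ones, and these have the form $\Ind_L^G M_n(\C)$. Up to equivariant Morita equivalence they correspond to the conjugacy classes of pairs $(L,\omega)$ with $L\leq G$ and $\omega\in H^2(L,\T)$, so there are finitely many. The $L$-algebra $M_n(\C)^\op\otimes M_n(\C)$ is Morita equivalent to $\C$. Together with the adjunction, this gives a natural isomorphism
\begin{equation}\label{dual}
\KK_*^G(\Ind_H^G F,D)\cong\K_*^H(F^\op\otimes D)
\end{equation}
for every finite-dimensional $H$-algebra $F$ and every $G$-algebra $D$.

The class $\B^G$ is the localizing subcategory of $\kk^G$ generated by the finite-dimensional $G$-algebras. By~\cite[3.10]{DEM}, this agrees with the description in the introduction. An action is called outer if no $g\neq1$ acts by an inner automorphism. We quote the following from~\cite[6.2, 6.4]{GS} and~\cite[2.1]{Mey}.

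\begin{theorem}\label{analytic}
Let $A$ and $B$ be Kirchberg algebras with outer $G$-actions, and let $f\in\KK_0^G(A,B)$ be invertible. If $A$ and $B$ are stable, then $f$ is the class of a cocycle conjugacy. If they are unital and $f$ maps $[1_A]$ to $[1_B]\in\K_0^G(B)$, then $f$ is the class of an equivariant $*$-isomorphism.

Moreover, every nuclear $G$-algebra is $\KK^G$-equivalent to a stable Kirchberg algebra with an outer $G$-action.
\end{theorem}

\subsection{Equivariant $\K$-theory $\EK$ and the UCT}

Let $\Fin_G$ be the full subcategory of $\kk^G$ on the finite-dimensional $G$-algebras. For $F,F'\in\Fin_G$, formula~\eqref{dual} shows that $\KK^G_1(F,F')=0$ and that $\KK^G_0(F,F')$ is free abelian on the finitely many irreducible equivariant $F$-$F'$-bimodules. Composition is the tensor product of bimodules.

Choose one $G$-simple finite-dimensional algebra from each Morita class, let $F_G$ be their direct sum, and put
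\[ \Lambda=\Lambda_G=\KK_0^G(F_G,F_G),\qquad \EK_i(A)=\KK_i^G(F_G,A). \]
Then $\EK_i(A)$ is a countable right $\Lambda$-module. We identify right and left $\Lambda$-modules with contravariant and covariant additive functors on $\Fin_G$, respectively. Thus $\EK_i(A)(F)=\KK^G_i(F,A)$, and $M\otimes_\Lambda\KK_0^G(F,-)=M(F)$ for every right module $M$. If the Sylow subgroups of $G$ are cyclic, then all $H^2(L,\T)$ vanish and $\EK_*(A)$ is the Mackey module of~\cite{Del}.

A morphism in $\B^G$ that is invertible on $\EK_*$ is invertible, because $F_G$ generates $\B^G$. We call a $G$-algebra $A$ \emph{even} if $\EK_1(A)=0$. By~\eqref{dual}, this means that $\K_1^H(F\otimes A)=0$ for all $H\leq G$ and all finite-dimensional $H$-algebras $F$. In particular, evenness passes to subgroups.

We call a countable direct sum $R$ of copies of $F_G$ a \emph{standard} algebra. Such an $R$ is even, $\EK_0(R)$ is free, and
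\begin{equation}\label{free}
\KK_i^G(R,D)=\Hom_\Lambda(\EK_0(R),\EK_i(D))
\end{equation}
for all $D$. The next lemma is an instance of the UCT of R.~Meyer and R.~Nest, cf.~\cite[Theorem~66]{MN10}.

\begin{lemma}\label{uct}
Let $M$ be a countable right $\Lambda$-module with $\pd M\leq1$. There is an even $N\in\B^G$ with $\EK_0(N)\cong M$. For every such $N$ and every $G$-algebra $D$, there is an exact sequence
\[ \Ext^1_\Lambda(M,\EK_1(D))\into\KK_0^G(N,D)\onto\Hom_\Lambda(M,\EK_0(D)). \]
\begin{proof}
After adding a free module of infinite rank to both terms, a projective resolution of $M$ takes the form $\EK_0(R_1)\into\EK_0(R_0)\onto M$ with $R_0$ and $R_1$ standard. Lift the first map by~\eqref{free} and complete it to an exact triangle $R_1\to R_0\to N'\to R_1[1]$. Then $N'\in\B^G$ is even and $\EK_0(N')=M$.

Given $N$, the map $R_0\to N$ provided by~\eqref{free} vanishes on $R_1$. It therefore factors through a map $N'\to N$, which is invertible on $\EK_*$ and hence invertible. Now apply $\KK^G_*(-,D)$ to the triangle.
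\end{proof}
\end{lemma}

\subsection{The ring $\Lambda$}

\begin{lemma}\label{frobenius}
The algebra $\Lambda/p$ is self-injective for every prime $p$, and $\Lambda\otimes\Q$ is semisimple.
\begin{proof}
Conjugation of bimodules defines an anti-involution $x\mapsto\bar x$ of $\Lambda$ that permutes the basis of irreducible bimodules. Let $\tau(x)$ be the sum of the coefficients in $x$ of the identity bimodules of the $G$-simple summands of $F_G$. By Frobenius reciprocity, $\tau(\bar VW)=\dim\Hom(V,W)$, so the basis is orthonormal for the form $\tau(\bar xy)$. Hence the form $\tau(xy)$ is unimodular and $\Lambda/p$ is a Frobenius algebra.

It also follows that $\bar xx\neq0$ for $0\neq x\in\Lambda\otimes\Q$. By repeated squaring, $\bar xx$ is not nilpotent. So the radical of $\Lambda\otimes\Q$ is zero.
\end{proof}
\end{lemma}

For a right $\Lambda$-module $M$, let $M^\perp$ be the class of left modules $X$ such that $\Tor_i^\Lambda(M,X)=0$ for all sufficiently large $i$. This class is closed under direct summands. If it contains two terms of a short exact sequence, then it contains the third.

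Every simple $\Lambda$-module is finite and is annihilated by a prime. The following criterion adapts the argument of D.~S.~Rim for integral group rings, cf.~\cite{Rim}.

\begin{lemma}\label{rim}
If $M^\perp$ contains all simple left $\Lambda$-modules, then $\pd M\leq1$. In particular, every module of finite projective dimension has projective dimension at most one.
\begin{proof}
Let $\Omega$ and $\Omega'$ be the first and second syzygies in a free resolution of $M$. Both are free abelian groups, so a free resolution of $\Omega$ stays exact modulo any prime $p$. For a simple $\Lambda/p$-module $S$ and large $i$ we get
\[ \Tor_i^{\Lambda/p}(\Omega/p,S)=\Tor_i^\Lambda(\Omega,S)=0. \]
Thus $\Omega/p$ has finite flat dimension over the finite ring $\Lambda/p$. Flat modules over this ring are projective, and by Lemma~\ref{frobenius} they are injective. So $\Omega/p$ is projective. It follows that $\Ext^1_\Lambda(\Omega,\Omega'/p)=\Ext^1_{\Lambda/p}(\Omega/p,\Omega'/p)=0$ for all $p$, whence $\Ext^1_\Lambda(\Omega,\Omega')$ is divisible.

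Since $\Lambda\otimes\Q$ is separable, there are an integer $d>0$ and elements $a_j,b_j\in\Lambda$ with $\sum a_jb_j=d$ and $\sum xa_j\otimes b_j=\sum a_j\otimes b_jx$ for all $x\in\Lambda$. A module surjection onto $\Omega$ has an additive section $\sigma$, and $m\mapsto\sum\sigma(ma_j)b_j$ is a $\Lambda$-linear lift of $d\cdot\id_\Omega$. So $d$ annihilates the divisible group $\Ext^1_\Lambda(\Omega,\Omega')$. This group is therefore zero, and $\Omega$ is projective.
\end{proof}
\end{lemma}

\section{Cyclic and dihedral $p$-groups}\label{secp}

In this section $G$ is a cyclic or dihedral $p$-group, possibly trivial. We embed $G$ in $\mathrm{SO}(3)$ and let it act on the sphere $S^2$ by rotations.

\subsection{One cone in two exact sequences}

Choose an invariant triangulation of $S^2$ and subdivide it barycentrically. An element of $G$ that preserves a simplex then fixes it pointwise. A non-trivial rotation has only two fixed points, so $G$ permutes the edges and the faces freely. Let $Y_j$ be the $G$-set of $j$-simplices, and let $W_j\cong Y_j\times\R^j$ be the union of the open $j$-simplices. The graph $W=W_0\cup W_1$ occurs in two equivariant extensions,
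\begin{equation}\label{extensions}
C_0(W_1)\into C(W)\onto C(W_0),\qquad C_0(W_2)\into C(S^2)\onto C(W).
\end{equation}

Fix $H\leq G$. For an invariant locally closed set $Z\subseteq S^2$, let $\Phi^Z_i$ be the functor $D\mapsto\K_i^H(D\otimes C_0(Z))$ on $\kk^G$. Then
\begin{equation}\label{cells}
\Phi_i^{W_j}(D)\cong\K^H_{i+j}(D\otimes C(Y_j)).
\end{equation}

\begin{lemma}\label{bundle}
Let $H\subseteq\mathrm{SO}(3)=\mathrm{PU}(2)$ act on $M_2(\C)$ by conjugation. There is a natural isomorphism
\[ \Phi_i^{S^2}(D)\cong\K_i^H(D)\oplus\K_i^H(D\otimes M_2(\C)). \]
\begin{proof}
This is a form of the projective bundle theorem, cf.~\cite{Seg}. Let $\tilde H\subseteq\mathrm{SU}(2)$ be the preimage of $H$ and put $V=\C^2$. Let $\T$ act by scalars on $V$ and trivially on $D$, so that $\K_*^{\tilde H\times\T}(D)=\K_*^{\tilde H}(D)[z,z^{-1}]$. Multiplication by the Euler class $1-[V]z+z^2$ is injective on this group. Since $\T$ acts freely on the unit sphere of $V$ with quotient $S^2$, the Gysin sequence gives
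\[ \K_*^{\tilde H}(D\otimes C(S^2))=\K_*^{\tilde H}(D)\oplus\K_*^{\tilde H}(D)z. \]
Here $z$ is the class of a line bundle on whose fibres $-1\in\tilde H$ acts by $-1$.

The central element $-1$ acts trivially on $D$ and on $S^2$, so it splits the crossed products by $\tilde H$ into a positive and a negative summand. The positive summand is the crossed product by $H$. The Morita equivalence given by $V$ interchanges the two signs, so the negative part of $\K_*^{\tilde H}(D)$ is $\K_*^H(D\otimes M_2(\C))$. Taking positive parts in the last display proves the claim.
\end{proof}
\end{lemma}

The next lemma is our counterpart of~\cite[3.4, 3.5]{ARR}. Each $\K$-group associated with $W$ is a kernel in one sequence and a cokernel in the other.

\begin{lemma}\label{twoseqs}
For every even $G$-algebra $D$, the sequences
\begin{gather*}
0\to\Phi_0^W(D)\to\Phi_0^{W_0}(D)\to\Phi_1^{W_1}(D)\to\Phi_1^W(D)\to0,\\
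0\to\Phi_1^W(D)\to\Phi_0^{W_2}(D)\to\Phi_0^{S^2}(D)\to\Phi_0^W(D)\to0
\end{gather*}
are exact. The cokernel of the composite $\Phi_1^{W_1}(D)\to\Phi_0^{W_2}(D)$ is naturally isomorphic to $\K_0(D)_H$.
\begin{proof}
By~\eqref{cells} and Lemma~\ref{bundle}, the functors $\Phi_1^{W_0}$, $\Phi_0^{W_1}$, $\Phi_1^{W_2}$ and $\Phi_1^{S^2}$ vanish on $D$. The two sequences are what remains of the six-term sequences of~\eqref{extensions}.

Let $C^*$ be the simplicial cochain complex of $S^2$. For $j=1,2$ the $H$-set $Y_j$ is free, so forgetting the action identifies $\K_0^H(D\otimes C(Y_j))$ with $(\K_0(D)\otimes C^j)^H$. The norm map identifies this group with $(\K_0(D)\otimes C^j)_H$. Forgetting the action commutes with boundary maps, so up to sign the composite is induced by the coboundary $C^1\to C^2$. Its cokernel is $(\K_0(D)\otimes H^2(S^2;\Z))_H$. This equals $\K_0(D)_H$ because rotations preserve orientation.
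\end{proof}
\end{lemma}

\begin{proposition}\label{tor}
For $H\leq G$, let $X_H$ be the left $\Lambda$-module $F\mapsto\K_0(F)_H$. If $A$ is an even $G$-algebra, then $\Tor_i^\Lambda(\EK_0(A),X_H)=0$ for all $i\geq1$.
\begin{proof}
Splicing the sequences of Lemma~\ref{twoseqs} gives a sequence of natural transformations
\[ \cdots\to\Phi_1^{W_1}\to\Phi_0^{W_2}\to\Phi_0^{S^2}\to\Phi_0^{W_0}\to\Phi_1^{W_1}\to\Phi_0^{W_2} \]
of period four, in which $W$ no longer occurs. By~\eqref{dual}, \eqref{cells} and Lemma~\ref{bundle}, each term is represented on $\kk^G$ by a finite-dimensional $G$-algebra. The Yoneda Lemma thus yields morphisms $F_0\to F_1\to\cdots$ in $\Fin_G$ such that
\[ \cdots\to\KK_0^G(F_1,D)\to\KK_0^G(F_0,D)\to\K_0(D)_H\to0 \]
is exact for every even $D$.

The objects of $\Fin_G$ are even, so the modules $\KK_0^G(F_j,-)$ form a projective resolution of $X_H$. Its tensor product with $\EK_0(A)$ is the complex with terms $\KK_0^G(F_j,A)$. This is exact in positive degrees since $A$ is even.
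\end{proof}
\end{proposition}

\subsection{The simple modules}

Let $\Perm$ be the category of finitely generated permutation $\Z G$-modules, and put $\Gamma=\End_{\Z G}(\bigoplus_{H\leq G}\Z[G/H])$. Left $\Gamma$-modules are the covariant additive functors on $\Perm$. By~\cite{Yos}, they are also the cohomological Mackey functors. Transposition identifies $\Gamma$ with its opposite ring. We use the following result of~\cite{BSW}, which completes work begun in~\cite{Arn}.

\begin{theorem}\label{hecke}
For a finite group whose Sylow subgroups are cyclic or dihedral, the category of cohomological Mackey functors over $\Z$ has finite global dimension.
\end{theorem}

Non-equivariant $\K$-theory is an additive functor $\K_0\colon\Fin_G\to\Perm$. Hence $Y\mapsto Y\circ\K_0$ is an exact functor from left $\Gamma$-modules to left $\Lambda$-modules.

\begin{lemma}\label{pullback}
If $A$ is even and $Y$ is a finitely generated left $\Gamma$-module, then $Y\circ\K_0\in\EK_0(A)^\perp$.
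\begin{proof}
By Proposition~\ref{tor}, this holds for the functors $Y_H(E)=E_H$. Note that $Y_H$ is the $\Z$-dual of the representable right module $\Hom_{\Z G}(-,\Z[G/H])$.

Suppose that $Y$ is free as an abelian group. By Theorem~\ref{hecke}, its $\Z$-dual has a finite resolution by finitely generated projective modules. Dualizing, we get an exact sequence $0\to Y\to Y^0\to\cdots\to Y^n\to0$ in which each $Y^j$ is a direct summand of a finite sum of modules $Y_H$. So the claim holds for $Y$. A general $Y$ is the cokernel of an injection between two finitely generated modules that are free as abelian groups.
\end{proof}
\end{lemma}

The following fact is well known, cf.~\cite{Izu}.

\begin{lemma}\label{smith}
Let $D$ be a $G$-algebra with $\K_*(D)=0$ and $p\cdot\id_D=0$ in $\kk^G$. Then $\K_*^G(D)=0$.
\begin{proof}
We use induction on $|G|$ and may assume $G\neq1$. Let $t\colon G\to\T$ be a character whose kernel $H$ has index $p$, and let $G$ act on $\T$ through $t$. The circle consists of one orbit of points and one orbit of open arcs, both of type $G/H$. Since $\K^H_*(D)=0$, we get $\K_*^G(D\otimes C(\T))=0$. By the Gysin sequence, $1-t$ acts invertibly on $\K_*^G(D)$. But $(1-t)^p$ is divisible by $p$ in the representation ring, so it acts as zero.
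\end{proof}
\end{lemma}

\begin{lemma}\label{simples}
Every simple left $\Lambda/p$-module is a direct summand of $Y\circ\K_0$ for some simple left $\Gamma/p$-module $Y$.
\begin{proof}
Suppose that $x\in\Lambda$ annihilates the module $U=\K_0(F_G)/p$, and let $D_x$ be a cone of $1-x\colon F_G\to F_G$. Give the Cuntz algebra $\mathcal O_{p+1}$ the trivial action. Lemma~\ref{smith} applies to $F_G^\op\otimes D_x\otimes\mathcal O_{p+1}$. By~\eqref{dual}, it says that multiplication by $1-x$ is bijective on $\Lambda/p$. So the annihilator $I$ of $U$ in $\Lambda/p$ lies in the radical. As $(\Lambda/p)/I$ embeds in a finite power of $U$, every simple $\Lambda/p$-module is a composition factor of $U$.

Now $U$ is the composite of $\K_0$ with the finite $\Gamma/p$-module $E\mapsto E/p$. Hence every simple $\Lambda/p$-module is a composition factor of $Y\circ\K_0$ for some simple $\Gamma/p$-module $Y$. It remains to show that $Y\circ\K_0$ is semisimple.

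We have $\Gamma/p=\End_{\Fp G}(\bigoplus\Fp[G/H])$. Since $G$ is a $p$-group, an endomorphism of $\Fp[G/H]$ is invertible exactly when it is non-zero on the coinvariants $\Fp$. So the endomorphism ring of $\Fp[G/H]$ is local with residue field $\Fp$. It follows that $Y(\Z[G/H])$ has dimension at most one, and that $Y$ annihilates every map between transitive permutation modules that is not invertible modulo $p$.

Let $V$ be an irreducible equivariant bimodule between $G$-simple algebras $F$ and $F'$ with spectra $G/L$ and $G/L'$. It is supported on one orbit $O\subseteq G/L\times G/L'$. Its multiplicity $m$ at a point of $O$ is the dimension of an irreducible projective representation of the stabilizer, so $m$ is a power of $p$. The matrix of $\K_0(V)$ is $m$ times the characteristic function of $O$. Thus $\K_0(V)$ acts on the coinvariants by $m|O|/|G/L|$, which is again a power of $p$. If $\K_0(V)$ is invertible modulo $p$, then this number is $1$ and $|G/L|=|G/L'|$. In that case $m=1$ and $O$ is the graph of a bijection, so $V$ is a Morita equivalence.

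Consequently $Y\circ\K_0$ annihilates all morphisms between distinct $G$-simple summands of $F_G$. It is therefore a direct sum of modules of dimension one over $\Fp$.
\end{proof}
\end{lemma}

\begin{corollary}\label{pgroups}
If $A$ is an even $G$-algebra, then $\EK_0(A)^\perp$ contains every finite left $\Lambda/p$-module.
\begin{proof}
By Lemmas~\ref{pullback} and~\ref{simples} it contains the simple ones, and it is closed under extensions.
\end{proof}
\end{corollary}

\section{General finite groups}\label{secgeneral}

Let $G$ be any finite group. We call a prime $p$ \emph{good} if the Sylow $p$-subgroups of $G$ are cyclic or dihedral. This includes the primes not dividing $|G|$.

\subsection{Even algebras}

The next lemma is a simple case of the decomposition behind~\cite{MNa24}. We include a proof.

\begin{lemma}\label{separable}
If $J$ is a cyclic group of order prime to $p$, then $\Lambda_J/p$ is a separable $\Fp$-algebra.
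\begin{proof}
We may take $F_J=\bigoplus_{L\leq J}C(J/L)$. The group $J\times\hat J$ maps to the centre of $\Lambda_J$, through the action and through multiplication by characters. The endomorphism ring of $C(J/L)$ is the quotient $\Z[J/L\times\hat L]$ of $\Z[J\times\hat J]$.

Let $k$ be an algebraic closure of $\Fp$. Then $\Lambda_J\otimes k$ is a direct product of algebras indexed by the $k$-valued characters of $J\times\hat J$. We write these as pairs $(\psi,c)$ with $\psi\colon J\to k^\times$ and $c\in J$. In the factor indexed by $(\psi,c)$, the object $C(J/L)$ has endomorphism ring $k$ if $c\in L\subseteq\ker\psi$, and it is zero otherwise.

For such an $L$, put $L'=\langle c\rangle$. The two composites of the inclusion $C(J/L)\to C(J/L')$ with its conjugate are the sum of the characters of $L/L'$ and the sum of the elements of $L/L'$. Both become $[L:L']\neq0$ in $k$. So all non-zero objects $C(J/L)$ in this factor are isomorphic, and the factor is zero or a matrix algebra over $k$.
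\end{proof}
\end{lemma}

\begin{proposition}\label{good}
Let $A$ be an even $G$-algebra and $p$ a good prime. Then $\EK_0(A)^\perp$ contains every finite left $\Lambda/p$-module $X$.
\begin{proof}
Assume first that $G$ is $p$-elementary, i.e., $G=J\times P$ with $P$ a $p$-group and $J$ cyclic of order prime to $p$. Every subgroup has the form $L\times L'$ with $L\leq J$ and $L'\leq P$, and $H^2(L\times L',\T)=H^2(L',\T)$. So we may take $F_G=F_J\otimes F_P$, and then $\Lambda_G=\Lambda_J\otimes\Lambda_P$ by~\eqref{dual}. The Green--Julg theorem gives
\[ \KK_*^G(C(J/L)\otimes F,A)\cong\KK_*^P(F,A\rtimes L), \]
naturally in $F\in\Fin_P$. As a $\Lambda_P$-module, $\EK_0(A)$ is therefore the invariant of the even $P$-algebra $\bigoplus_{L\leq J}A\rtimes L$. By Corollary~\ref{pgroups},
\[ \Tor_i^{\Lambda_G}(\EK_0(A),\Lambda_G\otimes_{\Lambda_P}X)=\Tor_i^{\Lambda_P}(\EK_0(A),X)=0 \]
for large $i$. By Lemma~\ref{separable}, $X$ is a direct summand of the $\Lambda_G$-module $\Lambda_G\otimes_{\Lambda_P}X=(\Lambda_J/p)\otimes_{\Fp}X$. This settles the $p$-elementary case.

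Now let $G$ be arbitrary and $H\leq G$. The functor $M\mapsto M\circ\Res_H^G$ from right $\Lambda_H$-modules to right $\Lambda_G$-modules is exact and preserves direct sums. It sends $\EK_0(D)$ to $\EK_0(\Ind_H^GD)$ for every $H$-algebra $D$. In particular, it sends the module represented by $F\in\Fin_H$ to the one represented by $\Ind_H^GF$. Applying it to a free resolution, we find
\[ \Tor_i^{\Lambda_G}(\EK_0(\Ind_H^GD),X)\cong\Tor_i^{\Lambda_H}(\EK_0(D),X\circ\Ind_H^G). \]
Take $D=\Res^G_HA$. By the first part, $X\in\EK_0(C(G/H)\otimes A)^\perp$ whenever $H$ is $p$-elementary.

By Brauer's induction theorem~\cite[Theorem~18]{Ser}, some integer $m$ prime to $p$ is a sum of virtual characters induced from $p$-elementary subgroups $H_1,\ldots,H_r$. So $m\cdot\id_\C$ factors in $\kk^G$ through $\bigoplus_jC(G/H_j)$, and $m\cdot\id_A$ factors through $\bigoplus_jC(G/H_j)\otimes A$. For large $i$, the group $\Tor_i^{\Lambda_G}(\EK_0(A),X)$ is thus annihilated by both $m$ and $p$.
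\end{proof}
\end{proposition}

Together with Lemma~\ref{rim}, this gives the result announced in the introduction.

\begin{corollary}
If all Sylow subgroups of $G$ are cyclic or dihedral, then $\pd\EK_0(A)\leq1$ for every even $G$-algebra $A$.
\end{corollary}

\subsection{The refined invariant}

Let $A$ be a $G$-algebra. By~\eqref{free}, there is a morphism $\pi_A\colon R_A\to A$ from a standard algebra that is surjective on $\EK_0$. Complete it to an exact triangle
\begin{equation}\label{triangle}
N_A\xrightarrow{\ \iota_A\ }R_A\xrightarrow{\ \pi_A\ }A\longrightarrow N_A[1].
\end{equation}
The long exact sequence shows that $N_A$ is even and that
\begin{equation}\label{twoext}
0\to\EK_1(A)\to\EK_0(N_A)\to\EK_0(R_A)\to\EK_0(A)\to0
\end{equation}
is exact.

\begin{definition}
Let $\delta_A\in\Ext^2_\Lambda(\EK_0(A),\EK_1(A))$ be the class of~\eqref{twoext}, and put $\EK'(A)=(\EK_0(A),\EK_1(A),\delta_A)$. A \emph{homomorphism} $\EK'(A)\to\EK'(B)$ is a pair of module maps $\phi_i\colon\EK_i(A)\to\EK_i(B)$ with $(\phi_1)_*\delta_A=\phi_0^*\delta_B$.
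\end{definition}

\begin{lemma}\label{natural}
The class $\delta_A$ is independent of the choices made, and every $f\in\KK_0^G(A,B)$ induces a homomorphism $\EK'(A)\to\EK'(B)$.
\begin{proof}
By~\eqref{free}, there is $\alpha\colon R_A\to R_B$ with $\pi_B\alpha=f\pi_A$. Extend $(\alpha,f)$ to a morphism of the triangles~\eqref{triangle}. This induces a morphism of the sequences~\eqref{twoext}, so $\EK_1(f)_*\delta_A=\EK_0(f)^*\delta_B$. Independence is the case $f=\id_A$.
\end{proof}
\end{lemma}

\subsection{A classification result}

We call a $G$-algebra $A$ \emph{admissible} if every prime that is not good acts invertibly on $\EK_*(A)$. For the groups in Theorem~\ref{thm1}, every $G$-algebra is admissible.

\begin{lemma}\label{middle}
If $A$ is admissible, then $\pd\EK_0(N_A)\leq1$.
\begin{proof}
We verify the hypothesis of Lemma~\ref{rim}. Let $S$ be a simple module, annihilated by the prime $p$. If $p$ is good, then $S\in\EK_0(N_A)^\perp$ by Proposition~\ref{good}. Otherwise $p$ acts on $\Tor^\Lambda_*(\EK_*(A),S)$ both invertibly and as zero, so these groups vanish. Then $S\in\EK_0(N_A)^\perp$ by~\eqref{twoext}.
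\end{proof}
\end{lemma}

\begin{proposition}\label{lift}
Let $A\in\B^G$ be admissible and let $B$ be any $G$-algebra. Every homomorphism $\phi\colon\EK'(A)\to\EK'(B)$ is induced by an element $f\in\KK_0^G(A,B)$. If $B\in\B^G$ and $\phi$ is an isomorphism, then $f$ is invertible.
\begin{proof}
By~\eqref{free}, we can choose $\alpha\colon R_A\to R_B$ such that $\EK_0(\alpha)$ lifts $\phi_0$. Let $\Omega_A$ and $\Omega_B$ be the kernels of $\EK_0(\pi_A)$ and $\EK_0(\pi_B)$, and let $a\colon\Omega_A\to\Omega_B$ be the restriction of $\EK_0(\alpha)$. Denote by $e_A$ the class of the extension
\[ \EK_1(A)\into\EK_0(N_A)\onto\Omega_A, \]
and define $e_B$ likewise. As $\EK_0(R_A)$ is free, the connecting map
\[ \Ext^1_\Lambda(\Omega_A,\EK_1(B))\to\Ext^2_\Lambda(\EK_0(A),\EK_1(B)) \]
is bijective. It sends $(\phi_1)_*e_A$ to $(\phi_1)_*\delta_A$ and $a^*e_B$ to $\phi_0^*\delta_B$. Hence $(\phi_1)_*e_A=a^*e_B$. This means that there is a module map $b\colon\EK_0(N_A)\to\EK_0(N_B)$ which restricts to $\phi_1$ and induces $a$.

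Now $N_A\in\B^G$, and the algebras $N_B$ and $R_B$ are even. By Lemmas~\ref{uct} and~\ref{middle}, morphisms from $N_A$ to either of them correspond bijectively to module maps on $\EK_0$. So $b$ lifts to $\beta\colon N_A\to N_B$, and $\iota_B\beta=\alpha\iota_A$ holds in $\kk^G$. Extend $(\beta,\alpha)$ to a morphism $(\beta,\alpha,f)$ of the triangles~\eqref{triangle}. By~\eqref{twoext}, the map $\EK_0(f)$ is induced by $\EK_0(\alpha)$ and the map $\EK_1(f)$ is the restriction of $b$. Thus $f$ induces $\phi$. The last assertion holds since $\EK_*$ detects isomorphisms in $\B^G$.
\end{proof}
\end{proposition}

Theorem~\ref{analytic} now gives the following corollary, which contains Theorem~\ref{thm1}.

\begin{corollary}\label{classi}
Let $G$ be a finite group, and let $A$ and $B$ be Kirchberg algebras with outer $G$-actions in $\B^G$. Assume that $A$ is admissible, and let $\phi\colon\EK'(A)\to\EK'(B)$ be an isomorphism.
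\begin{itemize}
\item[(1)] For stable $A$ and $B$, some cocycle conjugacy induces $\phi$.
\item[(2)] For unital $A$ and $B$ with $\phi_0([1_A])=[1_B]$ in $\K_0^G(B)$, some equivariant $*$-isomorphism induces $\phi$.
\end{itemize}
\end{corollary}

\begin{remark}
For admissible $A$, we have $\delta_A=0$ if and only if $\pd\EK_*(A)\leq1$. Indeed, if $\delta_A=0$, then $\EK_0(N_A)\cong\EK_1(A)\oplus\Omega_A$, and Lemmas~\ref{middle} and~\ref{rim} apply. The converse is clear. If in addition $A\in\B^G$, then~\cite[Theorem~66]{MN10} gives the UCT
\[ \Ext^1_\Lambda(\EK_*(A),\EK_{*+1}(B))\into\KK_0^G(A,B)\onto\Hom_\Lambda(\EK_*(A),\EK_*(B)) \]
for all $B$. For example, this holds when $G$ is cyclic, $A\in\B^G$, and $\K_1(A\rtimes H)=0$ for all $H\leq G$.
\end{remark}

\section{The range and a counterexample}\label{secrange}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Consider any representative of $\delta$ of the form
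\[ 0\to M_1\to M\to\EK_0(R)\to M_0\to0 \]
with $R$ standard, and let $\Omega$ be the image of $M$ in $\EK_0(R)$. Such representatives exist, because $\Ext^2_\Lambda(M_0,M_1)\cong\Ext^1_\Lambda(\Omega,M_1)$ for the kernel $\Omega$ of any surjection $\EK_0(R)\onto M_0$. The map in the theorem is the composite of connecting maps
\[ \Tor^\Lambda_{i+2}(M_0,S)\cong\Tor^\Lambda_{i+1}(\Omega,S)\to\Tor^\Lambda_i(M_1,S). \]
In the long exact sequence of $M_1\into M\onto\Omega$, the last arrow lies between $\Tor_{i+1}^\Lambda(M,S)$ and $\Tor_i^\Lambda(M,S)$.

If the triple is $\EK'(A)$, we may take $M=\EK_0(N_A)$. By Lemma~\ref{middle}, the map is then bijective for $i\geq2$.

Conversely, bijectivity for $i\geq2$ gives $\Tor_i^\Lambda(M,S)=0$ for $i\geq3$, so $\pd M\leq1$ by Lemma~\ref{rim}. The module $M$ is countable. By Lemma~\ref{uct}, there are an even $N\in\B^G$ with $\EK_0(N)=M$ and a morphism $N\to R$ inducing $M\to\EK_0(R)$. Complete it to an exact triangle $N\to R\to A\to N[1]$. Then $A\in\B^G$, and the sequence~\eqref{twoext} of this triangle is isomorphic to the given one. Hence $\EK'(A)\cong(M_0,M_1,\delta)$. Since $A$ is $\KK^G$-equivalent to a type~I algebra, Theorem~\ref{analytic} lets us replace it by a stable Kirchberg algebra with an outer action.
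\end{proof}

The class $\delta_A$ cannot be left out, just as the mapping cone is needed in~\cite{Koh}.

\begin{proposition}
For $G=\Z/2$, there are outer actions in $\B^G$ on stable Kirchberg algebras $A$ and $B$ such that $\EK_i(A)\cong\EK_i(B)$ for $i=0,1$, while $A$ and $B$ are not $\KK^G$-equivalent.
\begin{proof}
By Theorem~\ref{analytic}, it suffices to find such objects in $\B^G$. Write $R(G)=\Z[t]/(t^2-1)$, and let $E=C_0(\R)$ with the reflection action. Consider the extension $E\into C([-\infty,\infty])\onto C(G)$. The quotient map induces the augmentation $R(G)\to\Z$ on $\K_0^G$ and the diagonal map $\Z\to\Z^2$ on $\K_0$. So $\EK_0(E)=\K_0^G(E)\cong\Z$ with $t$ acting by $-1$, and $\EK_1(E)=\K_1(E)\cong\Z$ with $t$ acting by $1$.

For $x=a+bt$ with $a\neq\pm b$, choose an exact triangle $\C\xrightarrow{x}\C\to D(x)\to\C[1]$. Then
\[ \EK_0(E\otimes D(x))\cong\EK_0(E)/(a-b),\qquad\EK_1(E\otimes D(x))\cong\EK_1(E)/(a+b). \]
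Put $A=E\otimes(D(2)\oplus D(4))$ and $B=E\otimes(D(3+t)\oplus D(3-t))$. Both $\EK_i(A)$ and $\EK_i(B)$ are isomorphic to $\EK_i(E)/2\oplus\EK_i(E)/4$. On the other hand, $E\otimes E$ is $\KK^G$-equivalent to $\C$ by Bott periodicity, so
\begin{align*}
\K_0^G(E\otimes A)&\cong R(G)/(2)\oplus R(G)/(4)\cong(\Z/2)^2\oplus(\Z/4)^2,\\
\K_0^G(E\otimes B)&\cong R(G)/(3+t)\oplus R(G)/(3-t)\cong(\Z/8)^2.
\end{align*}
Hence $A$ and $B$ are not $\KK^G$-equivalent.
\end{proof}
\end{proposition}

\begin{remark}
The smallest groups not covered by Theorem~\ref{thm1} are $\Z/2\times\Z/4$, $(\Z/2)^3$ and the quaternion group of order eight. Both steps of Section~\ref{secp} break down for them: they do not embed in $\mathrm{SO}(3)$, and by~\cite{BSW} the ring $\Gamma$ has infinite global dimension. We do not know whether $\EK'$ is a complete invariant for these groups.
\end{remark}

\end{document}
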